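\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\Vout}{V_{\mathrm{out}}}
\newcommand{\md}{\text{-}\mathrm{mod}}

\title[Three definitions of a maximal green sequence]
{One recursion for three definitions of a maximal green sequence}
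\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Jacobian algebra of a quiver of finite type with nondegenerate potential,
Igusa identified maximal green sequences with complete forward hom-orthogonal
sequences and with wall crossing sequences of generic green paths. We give a short
proof. Each of the three notions is made relative to a vector $\theta$, and in each
case deleting the first term of a sequence amounts to mutating the quiver and
$\theta$. Beyond the construction of mutation of quivers with potential, the proof
is self-contained and elementary. It works over any field and does not use finite type.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the main theorem of Igusa's article \cite{I}, which
compares a combinatorial, an algebraic and a geometric definition of a maximal green
sequence. We prove it by showing that all three obey the same recursion.

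Let $K$ be any field and let $Q$ be a finite quiver with vertices $1,\dots,n$ and
no loops or oriented $2$-cycles. Let $W$ be a nondegenerate potential and let
$\Lambda=J(Q,W)$ be the Jacobian algebra, both in the sense of \cite{DWZ}. Modules
are finite dimensional left modules. A module is \emph{Schurian} if it is nonzero
and its nonzero endomorphisms are invertible.

Let $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$, and extend the matrix $(b_{ij})$ downwards by
an identity block. The mutation $\mu_k$ of a $2n\times n$ matrix negates row $k$ and
column $k$, and adds $b_{ik}|b_{kj}|$ to each other entry $b_{ij}$ for which
$b_{ik}b_{kj}>0$. The lower block is the \emph{$c$-matrix}, and its $k$th column,
taken before mutating, is the \emph{$c$-vector} of the mutation $\mu_k$. The mutation
is \emph{green} if its $c$-vector lies in $\NN^n$. A \emph{maximal green sequence} is
a finite sequence of green mutations, starting from the matrix above, which cannot be
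continued by another one. We prove the following.

\begin{thm}\label{main}
For $\beta_1,\dots,\beta_m\in\NN^n$, these conditions are equivalent.
\begin{enumerate}
\item Some maximal green sequence for $Q$ has $c$-vectors $\beta_1,\dots,\beta_m$.
\item The $\beta_i$ are the dimension vectors of Schurian $\Lambda$-modules
$M_1,\dots,M_m$ such that $\Hom_\Lambda(M_i,M_j)=0$ whenever $i<j$, and such that
this vanishing fails if any nonzero module is inserted anywhere in the sequence.
\item The $\beta_i$ are the dimension vectors of a wall crossing sequence
$M_1,\dots,M_m$ of a generic green path \textup{(}Definition \ref{def: path}\textup{)}.
\end{enumerate}
Moreover, the same sequences of modules occur in \textup{(2)} and \textup{(3)}, and
they are determined up to isomorphism by $\beta_1,\dots,\beta_m$.
\end{thm}

For $Q$ of finite type this is \cite[Theorem 1.1]{I}. There, $(1)\Leftrightarrow(2)$
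rests on an explicit reduction of the mutated potential and on the formula for
$c$-vectors under a change of initial seed. The proof of $(2)\Leftrightarrow(3)$ uses
Harder--Narasimhan filtrations, iterated reflections and the geometry of the
compartments cut out by the walls. A more general route goes through maximal chains of
torsion classes and combines three separate results. Such chains are related to (1) by
the work of Nagao \cite{N} and Keller \cite[Section 5]{K}, based on derived
equivalences of Ginzburg algebras \cite{KY}. They are related to (2) by Demonet
\cite[Appendix]{K} and Li--Liu \cite{LL}, and to (3) by Br\"ustle--Smith--Treffinger
\cite{BST}, using $\tau$-tilting theory. In view of these papers, what we offer as new
is the proof, and not the removal of the finite type hypothesis.

Our proof uses none of the results just listed, and it does not assume sign coherence
of $c$-vectors. The idea is to carry along a vector $\theta\in\RR^n$ and to play the
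following game, a variant of Mozes' numbers game \cite{Moz}. A move consists of choosing
a vertex $k$ with $\theta_k>0$, adding $\theta_k$ to $\theta_j$ once for each arrow
$k\to j$, negating $\theta_k$, and then mutating the quiver at $k$. The game ends when
all numbers are negative. We show that finished games correspond to complete forward
hom-orthogonal sequences in a subcategory $\cT(\theta)$, and also to green paths which
end at $\theta$. In both cases only the first term of a sequence has to be examined,
and this term is a simple module. For positive $\theta$ the finished games are the
maximal green sequences.

The tools are known. The reflection functor of Lemma \ref{lem: reflection} goes back to
\cite{DWZ} and \cite[Section 7]{BIRS}. Igusa uses it to remove the first term of a
sequence, in analogy with the Rotation Lemma of \cite{BHIT}; see also \cite{LL}. We
include a proof, which is short because the potential is left unreduced. The categories
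$\cT(\theta)$ come from \cite{BKT} and \cite{B}. Mou \cite{Mou} showed that reflection
preserves semistability on a half-space (see \cite{SY} for preprojective algebras), and
Lemma \ref{lem: T} is the version of this fact for $\cT(\theta)$. Mutating at the first
wall met by a path is, for central charges, the mutation method of \cite{ACCERV} and
\cite{E}. Our contribution is to induct on all pairs $(\Lambda,\theta)$ at once, after
which these two lemmas suffice for the whole theorem.

Section \ref{sec: FHO} contains the two lemmas and the equivalence of (1) and (2).
Section \ref{sec: paths} treats (3).

To illustrate the game, take the oriented $3$-cycle and the mutation sequence
$(3,2,3,1,3)$ from the introduction of \cite{I}, and start with $x,y,z>0$.
\[
\begin{array}{c|c|c|c}
\text{quiver}&\theta&k&\theta_k\\ \hline
1\to3\to2\to1&(x,\ y,\ z)&3&z\\
1\leftarrow3\leftarrow2&(x,\ y+z,\ -z)&2&y+z\\
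1\leftarrow3\to2&(x,\ -y-z,\ y)&3&y\\
1\to3\leftarrow2&(x+y,\ -z,\ -y)&1&x+y\\
1\leftarrow3\leftarrow2&(-x-y,\ -z,\ x)&3&x\\
1\to3\to2\to1&(-y,\ -z,\ -x)&&
\end{array}
\]
The coefficients in the last column are the five $c$-vectors $(0,0,1)$, $(0,1,1)$,
$(0,1,0)$, $(1,1,0)$, $(1,0,0)$.

\section{Reflections and forward hom-orthogonal sequences}\label{sec: FHO}

We construct the reflection functor, use it to attach modules to the game, and compare
the result with conditions (1) and (2).

\subsection{Mutation of quivers with potential}

Everything that we quote is in this subsection, and it belongs to the definition of a
nondegenerate potential. Paths are composed from right to left. The algebra $J(Q,W)$ is
the completed path algebra modulo the closed ideal generated by the cyclic derivatives
of $W$. Its modules are the nilpotent representations of $Q$ on which these derivatives
vanish \cite[Section 10]{DWZ}. In particular, the simple modules are the
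one-dimensional modules $S_1,\dots,S_n$ at the vertices.

Fix a vertex $k$. The letter $a$ will denote an arrow $i\to k$, the letter $b$ an arrow
$k\to j$, and $d$ any other arrow of $Q$. Let $Q^\circ$ be the quiver on the vertices
other than $k$ with the arrows $d$ and a new arrow $[ba]:i\to j$ for each pair $(a,b)$.
It has no loops, since $Q$ has no $2$-cycles. Rotate the cycles in $W$ so that none
starts at $k$, and replace each factor $ba$ by $[ba]$. This gives a potential $[W]$ on
$Q^\circ$. Adjoin to $Q^\circ$ the vertex $k$ and arrows $a^*:k\to i$ and $b^*:j\to k$
to get a quiver $\widetilde Q$, and put
\[
\widetilde W=[W]+\sum_{a,b}[ba]\,a^*b^*.
\]
The mutation $\mu_k(Q,W)=(Q',W')$ is by definition the reduced part of
$(\widetilde Q,\widetilde W)$, and there is an isomorphism
\begin{equation}\label{eq: reduction}
J(Q',W')\cong J(\widetilde Q,\widetilde W)
\end{equation}
fixing the vertex idempotents \cite[Proposition 4.5, Theorem 4.6, Section 5]{DWZ}.
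\emph{Nondegenerate} means that no sequence of mutations produces a quiver with a
$2$-cycle. In that case $(Q',W')$ is again nondegenerate, and the matrix of $Q'$ is the
mutation at $k$ of the matrix $(b_{ij})$ of $Q$ \cite[Section 7]{DWZ}. For each $(Q,W)$
and $k$ we fix a choice of $(Q',W')$ and of \eqref{eq: reduction}. We write
$\mu_k\Lambda=J(Q',W')$, and $S_k'$ for its simple module at $k$.

\subsection{Reflection at a vertex}

Dimension vectors are columns. Let $E_k$ be the integer matrix given on the unit
vectors by
\[
E_ke_k=-e_k,\qquad E_ke_j=e_j+\max(b_{kj},0)\,e_k\quad(j\ne k).
\]
Then $E_k^2$ is the identity. On row vectors, $x\mapsto xE_k$ is the move of the game.
It negates $x_k$ and fixes every point of the hyperplane $x_k=0$. Consider the full
subcategories
\[
S_k^\perp=\{X\in\Lambda\md\mid\Hom(S_k,X)=0\},\qquad
{}^\perp S_k'=\{Y\in\mu_k\Lambda\md\mid\Hom(Y,S_k')=0\}.
\]

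\begin{lem}\label{lem: reflection}
There is a $K$-linear equivalence $\Phi_k:{}^\perp S_k'\to S_k^\perp$ which changes
neither the vector spaces nor the components of morphisms at vertices other than $k$,
and which satisfies $\undim\Phi_kY=E_k\undim Y$.
\end{lem}

\begin{proof}
For a nilpotent representation $V$ of $Q^\circ$ put
$\Vin=\bigoplus_{a:i\to k}V_i$ and $\Vout=\bigoplus_{b:k\to j}V_j$. Let
$f:\Vin\to\Vout$ have components $[ba]$, and let $g:\Vout\to\Vin$ have components
$\partial_{[ba]}[W]$. Let $\cP$ be the category of pairs $(V,U)$, where $V$ is a
nilpotent representation satisfying all relations $\partial_d[W]=0$, $U$ is a subspace
of $\Vout$, and
\begin{equation}\label{eq: pairs}
\im f\subset U\subset\ker g,\qquad fg=0.
\end{equation}
Morphisms are the morphisms of representations which respect the subspaces. We identify
both categories with $\cP$.

A $\Lambda$-module $X$ consists of such a representation $V$ and a factorization of $f$
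as $\Vin\xrightarrow{\ba}X_k\xrightarrow{\bb}\Vout$, subject to $g\bb=0$ and $\ba g=0$.
This is because
\[
\partial_dW=\partial_d[W],\qquad
\partial_aW=\sum_b(\partial_{[ba]}[W])\,b,\qquad
\partial_bW=\sum_aa\,(\partial_{[ba]}[W])
\]
when $[ba]$ is read as $ba$. The module lies in $S_k^\perp$ exactly when $\bb$ is
injective, so that we may take $X_k$ to be a subspace $U$ of $\Vout$. Then $\ba$ exists
if and only if $\im f\subset U$, and it is unique. The two relations become
$U\subset\ker g$ and $fg=0$. This is \eqref{eq: pairs}.

By \eqref{eq: reduction}, a $\mu_k\Lambda$-module $Y$ consists of such a representation
$V$ and maps $\Vout\xrightarrow{\bb^*}Y_k\xrightarrow{\ba^*}\Vin$ subject to
\[
\ba^*\bb^*=-g,\qquad\bb^*f=0,\qquad f\ba^*=0,
\]
which are the derivatives of $\widetilde W$ with respect to $[ba]$, $a^*$ and $b^*$.
The module lies in ${}^\perp S_k'$ exactly when $\bb^*$ is surjective, so that we may
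take $Y_k=\Vout/U$. Then a map $\ba^*$ satisfying the first relation exists if and only
if $U\subset\ker g$, and it is unique. The other two relations become $\im f\subset U$
and $fg=0$. This is \eqref{eq: pairs} again.

The representations $X$ and $Y$ built in this way from a pair $(V,U)$ are indeed
nilpotent. Apart from at most one arrow at each end, a path in $Q$ or $\widetilde Q$ is
a product of arrows of $Q^\circ$ and of composites $ba$ or $a^*b^*$. Each factor acts
on $V$ as a combination of paths of positive length in $Q^\circ$. For $a^*b^*$, which
acts as $-\partial_{[ba]}[W]$, this holds because $Q^\circ$ has no loops.

A morphism of nilpotent representations of $Q^\circ$ commutes with $f$ and $g$. So, in
both cases, it extends over the vertex $k$ if and only if it respects the subspaces
$U$, and the extension is unique. Thus both categories are equivalent to $\cP$.
Finally, $\dim X_k=\dim\Vout-\dim Y_k$ is the asserted formula.
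\end{proof}

For a row vector $x\in\RR^n$ write $x(M)=x\cdot\undim M$ and
\[
\cT(x)=\{X\in\Lambda\md\mid x(Z)\ge0\text{ for every quotient $Z$ of $X$}\}.
\]
This full subcategory is closed under quotients. We write $\cT'(x)$ for its analogue
over $\mu_k\Lambda$. For a $\Lambda$-module $Z$, let $\overline Z\in S_k^\perp$ be the
quotient of $Z$ by its largest submodule supported at $k$. As there are no loops, a
module supported at $k$ is a direct sum of copies of the simple module at $k$.

\begin{lem}\label{lem: T}
If $x_k>0$, then $\Phi_k$ restricts to an equivalence
$\cT'(xE_k)\to\cT(x)\cap S_k^\perp$.
\end{lem}

\begin{proof}
Put $x'=xE_k$. Since $x_k'<0$, we have $\cT'(x')\subset{}^\perp S_k'$. By Lemma
\ref{lem: reflection}, $x(\Phi_kZ)=x'(Z)$ for all $Z\in{}^\perp S_k'$. Let
$Y\in{}^\perp S_k'$ and $X=\Phi_kY$. We must show that $X\in\cT(x)$ if and only if
$Y\in\cT'(x')$.

Suppose $X\in\cT(x)$, and let $Z$ be a quotient of $Y$. Then $Z\in{}^\perp S_k'$, and
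the induced map $X\to\Phi_kZ$ is onto at every vertex other than $k$. If $I$ is its
image, then $x_k>0$ gives $x'(Z)=x(\Phi_kZ)\ge x(I)\ge0$.

Suppose $Y\in\cT'(x')$, and let $Z$ be a quotient of $X$. Write
$\overline Z\cong\Phi_kZ'$ with $Z'\in{}^\perp S_k'$. The surjection $X\to\overline Z$
comes from a map $Y\to Z'$ whose cokernel is supported at $k$. This cokernel vanishes
because $\Hom(Z',S_k')=0$. Hence $x(Z)\ge x(\overline Z)=x'(Z')\ge0$.
\end{proof}

\subsection{The recursion and its $c$-vectors}

A vector in $\RR^n$ is \emph{positive} (\emph{negative}) if all its coordinates are
$>0$ ($<0$). We call it \emph{irrational} if its coordinates are linearly independent
over $\QQ$. From now on $\theta$ denotes an irrational row vector. Then $\theta E_k$ is
irrational too, and $\theta(M)\ne0$ for every module $M\neq0$. In particular,
$S_k\in\cT(\theta)$ if and only if $\theta_k>0$.

\begin{defn}\label{def: theta}
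We define \emph{$\theta$-sequences} of $\Lambda$-modules by induction on their length,
for all nondegenerate $(Q,W)$ and all irrational $\theta$ at once.
\begin{enumerate}
\item[(a)] The empty sequence is a $\theta$-sequence if and only if $\theta$ is negative.
\item[(b)] The $\theta$-sequences of length $m\ge1$ are, up to isomorphism of their
terms, the sequences
\[
S_k,\ \Phi_kY_2,\ \dots,\ \Phi_kY_m,
\]
where $\theta_k>0$ and $Y_2,\dots,Y_m$ is a $\theta E_k$-sequence of
$\mu_k\Lambda$-modules.
\end{enumerate}
By induction and Lemma \ref{lem: T}, the terms of a $\theta$-sequence lie in
$\cT(\theta)$, so the modules $\Phi_kY_j$ in (b) are defined.
\end{defn}

\begin{prop}\label{prop: c}
Let $\theta$ be positive. Taking dimension vectors gives a bijection from isomorphism
classes of $\theta$-sequences to the sequences of $c$-vectors of maximal green
sequences for $Q$.
\end{prop}

\begin{proof}
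For vertices $k_1,\dots,k_m$ put $P_j=E_{k_1}\cdots E_{k_j}$, each factor being formed
for the quiver reached by the preceding mutations. Call $k_1,\dots,k_m$ \emph{legal} if
$(\theta P_{j-1})_{k_j}>0$ for all $j$. Unwinding Definition \ref{def: theta}, the
$\theta$-sequences are those of the form
\[
M_j=\Phi_{k_1}\cdots\Phi_{k_{j-1}}S_{k_j},\qquad\undim M_j=P_{j-1}e_{k_j},
\]
where $k_1,\dots,k_m$ is legal and $\theta P_m$ is negative. For any legal sequence and
any vertex $i$ we have
\begin{equation}\label{eq: sign}
(\theta P_m)_i>0\iff P_me_i\in\NN^n.
\end{equation}
Indeed, if $(\theta P_m)_i>0$, then the simple module at $i$ over the last algebra lies
in $\cT(\theta P_m)$, and $m$ applications of Lemma \ref{lem: T} turn it into a
$\Lambda$-module of dimension vector $P_me_i$. The converse holds because $\theta$ is
positive and $P_m$ is invertible.

We claim that a sequence is legal if and only if it is green, and that its final
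$c$-matrix is then $P_m$. This is clear for $m=0$. If it holds in length $m$, then by
\eqref{eq: sign} a further mutation at $k$ is legal exactly when it is green. When the
$k$th column is nonnegative, the mutation rule adds $\max(b_{kj},0)$ times that column
to the $j$th column of the $c$-matrix and then negates it. This is right multiplication
by $E_k$, so the claim holds in length $m+1$.

By \eqref{eq: sign} again, a green sequence is maximal if and only if $\theta P_m$ has
no positive coordinate, that is, $\theta P_m$ is negative. Its $c$-vectors are
$P_{j-1}e_{k_j}=\undim M_j$. Since each $P_{j-1}$ is invertible, they determine
$k_1,k_2,\dots$ in turn, and hence the modules $M_j$.
\end{proof}

\begin{rem}
If a column $c$ of the $c$-matrix of a green sequence is not in $\NN^n$, then
\eqref{eq: sign} gives $\theta c<0$ for every positive irrational $\theta$. By density,
$-c\in\NN^n$. So one may equally define maximality by asking that the final $c$-matrix
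have no positive entry.
\end{rem}

\subsection{Complete sequences in $\cT(\theta)$}

\begin{defn}\label{def: FHO}
Let $\cC$ be a full subcategory of $\Lambda\md$. A sequence $M_1,\dots,M_m$ of Schurian
modules in $\cC$ is a \emph{complete forward hom-orthogonal sequence in $\cC$}, or
briefly \emph{complete in $\cC$}, if $\Hom(M_i,M_j)=0$ for $i<j$ and no nonzero object
of $\cC$ can be inserted at any position, the two ends included, without destroying
this property.
\end{defn}

For $\cC=\Lambda\md$ this is condition (2) of Theorem \ref{main}, and it does not matter
whether we try to insert arbitrary nonzero modules or only Schurian ones. Indeed, if $X$
can be inserted, then so can the image of any nonzero endomorphism of $X$, which is both
a submodule and a quotient. So an $X$ of least dimension is Schurian.

\begin{thm}\label{thm: FHO}
A sequence is complete in $\cT(\theta)$ if and only if it is a $\theta$-sequence.
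\end{thm}

\begin{proof}
We use induction on the length $m$. The empty sequence is complete if and only if
$\cT(\theta)=0$. Since every nonzero module has a simple quotient, this means that
$\theta$ is negative.

Let $M_1,\dots,M_m$ be complete in $\cT(\theta)$ with $m\ge1$, and let $S_k$ be a
quotient of $M_1$. Then $S_k\in\cT(\theta)$, so $\theta_k>0$, and $\Hom(S_k,M_j)=0$ for
$j\ge2$. As $S_k$ cannot be inserted in front, there is a nonzero map $S_k\to M_1$. The
composite $M_1\to S_k\to M_1$ is nonzero, hence invertible, so $M_1\cong S_k$.

Next we show that, for any $k$ with $\theta_k>0$,
\[
S_k,M_2,\dots,M_m\text{ is complete in }\cT(\theta)
\iff M_2,\dots,M_m\text{ is complete in }\cT(\theta)\cap S_k^\perp.
\]
The two sides say the same thing, except that the left side also forbids insertion in
front of $S_k$. Suppose a nonzero $X\in\cT(\theta)$ can be inserted there. Then
$\overline X\neq0$, because $\Hom(X,S_k)=0$. Also
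$\overline X\in\cT(\theta)\cap S_k^\perp$ and $\Hom(\overline X,M_j)=0$ for $j\ge2$. So
the right side fails as well.

By Lemma \ref{lem: T}, the right side holds if and only if $M_j\cong\Phi_kY_j$ for a
sequence $Y_2,\dots,Y_m$ which is complete in $\cT'(\theta E_k)$. By induction, this is
Definition \ref{def: theta}(b).
\end{proof}

\begin{cor}\label{cor: 12}
Conditions \textup{(1)} and \textup{(2)} of Theorem \ref{main} are equivalent, and the
modules in \textup{(2)} are determined up to isomorphism by $\beta_1,\dots,\beta_m$.
\end{cor}

\begin{proof}
Take $\theta$ positive, so that $\cT(\theta)=\Lambda\md$. Apply Proposition
\ref{prop: c} and Theorem \ref{thm: FHO}.
\end{proof}

\section{Semistability sets and green paths}\label{sec: paths}

It remains to see that wall crossing sequences also satisfy Definition \ref{def: theta}.

\subsection{Definitions and first properties}

The \emph{semistability set}, or \emph{wall}, of a module $M\ne0$ is
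\[
D(M)=\{x\in\RR^n\mid x(M)=0\text{ and }x(M')\le0\text{ for all submodules }M'\subset M\}.
\]
Equivalently, $x\in D(M)$ if and only if $x(M)=0$ and $M\in\cT(x)$. A point of a wall is
\emph{generic} if its coordinates span a $\QQ$-vector space of dimension $n-1$.

\begin{defn}\label{def: path}
A smooth path $\gamma$ in $\RR^n$, defined on an interval, is a \emph{green arc} if it
lies on a wall at only finitely many times $t_1<\dots<t_m$, the points $\gamma(t_i)$
are generic, and
\[
\dot\gamma(t_i)\cdot\undim M>0\quad\text{whenever }\gamma(t_i)\in D(M).
\]
A \emph{wall crossing sequence} of $\gamma$ is a sequence of Schurian modules
$M_1,\dots,M_m$ with $\gamma(t_i)\in D(M_i)$. A \emph{generic green path} is a green arc
defined on $\RR$ which is negative for $t\ll0$ and positive for $t\gg0$.
\end{defn}

These are the generic green paths of \cite[Section 3]{I} which cross finitely many
walls. As there, walls are labelled by Schurian modules; some such convention is needed
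since $D(M\oplus M)=D(M)$. We shall use three observations.

\begin{enumerate}
\item[(W1)] No wall contains a positive, a negative or an irrational vector.
\item[(W2)] The wall $D(S_k)$ is the whole hyperplane $x_k=0$. Hence the coordinate
$\gamma_k$ of a green arc has positive derivative at each of its zeros. Therefore
$\gamma_k(s)\ge0$ implies $\gamma_k(t)>0$ for all $t>s$.
\item[(W3)] Let $F_k=\{x\mid x_k=0\text{ and }x_i<0\text{ for }i\neq k\}$. A point of
$F_k$ lies in $D(M)$ if and only if $M$ is supported at $k$. The only such Schurian
module is $S_k$.
\end{enumerate}

\begin{lem}\label{lem: half}
Let $\gamma$ be a smooth path in the half-space $x_k>0$. For each $t$, the modules $M$
with $\gamma(t)\in D(M)$ are, up to isomorphism, the modules $\Phi_kY$ with
$\gamma(t)E_k\in D(Y)$. The path $\gamma$ is a green arc for $\Lambda$ if and only if
$\gamma E_k$ is a green arc for $\mu_k\Lambda$.
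\end{lem}

\begin{proof}
If $x_k>0$ and $x\in D(M)$, then $S_k$ is not a submodule of $M$, so
$M\in\cT(x)\cap S_k^\perp$. The first assertion now follows from Lemma \ref{lem: T} and
the identity $x(\Phi_kY)=(xE_k)(Y)$. The same identity with $x=\dot\gamma(t)$ matches
the conditions on the velocities. Genericity is preserved because the coordinates of
$x$ and of $xE_k$ span the same $\QQ$-vector space.
\end{proof}

\subsection{Green arcs ending at $\theta$}

By a \emph{green arc to $\theta$} we mean a green arc on a compact interval which starts
at a negative vector and ends at the irrational vector $\theta$.

\begin{thm}\label{thm: paths}
\textup{(a)} Every green arc to $\theta$ has exactly one wall crossing sequence up to
isomorphism, and it is a $\theta$-sequence.

\textup{(b)} Every $\theta$-sequence is the wall crossing sequence of a green arc to
$\theta$.
\end{thm}

\begin{proof}
(a) We use induction on the number $m$ of crossings. If $m=0$, the arc meets no
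coordinate hyperplane, so $\theta$ is negative. Let $m\ge1$. By (W1) the arc $\gamma$
leaves the open negative orthant. It first does so on a coordinate hyperplane, so this
happens at time $t_1$. A generic point has at most one zero coordinate, so
$\gamma(t_1)\in F_k$ for some $k$. By (W3), the only choice for $M_1$ is $S_k$. The arc
does not end at $t_1$, by (W1), and $\gamma_k(t)>0$ for $t>t_1$, by (W2). In particular
$\theta_k>0$.

For small $\varepsilon>0$, the vector $\gamma(t_1+\varepsilon)E_k$ is negative: its
$k$th coordinate is negative, and it is close to $\gamma(t_1)E_k=\gamma(t_1)\in F_k$.
By Lemma \ref{lem: half}, the restriction of $\gamma E_k$ to $t\ge t_1+\varepsilon$ is
a green arc to $\theta E_k$ for $\mu_k\Lambda$ with $m-1$ crossings. By induction it has
a unique wall crossing sequence $Y_2,\dots,Y_m$, which is a $\theta E_k$-sequence. By
the same lemma, $S_k,\Phi_kY_2,\dots,\Phi_kY_m$ is the unique wall crossing sequence of
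$\gamma$.

(b) We use induction on the length. For the empty sequence, take the constant path at
$\theta$. Now let $S_k,\Phi_kY_2,\dots,\Phi_kY_m$ be as in Definition
\ref{def: theta}(b). By induction, $Y_2,\dots,Y_m$ is the wall crossing sequence of a
green arc $\delta$ to $\theta E_k$ for $\mu_k\Lambda$. Since $(\theta E_k)_k<0$, (W2)
shows that $\delta_k<0$ throughout.

Choose a generic point $p\in F_k$ and a small $\varepsilon>0$. Shift the parameter and
prolong $\delta$ smoothly backwards, so that it begins with the segment on which
\[
\delta_k(t)=-t,\qquad\delta_i(t)=p_i\quad(i\ne k),\qquad
-\varepsilon\le t\le\varepsilon,
\]
and then runs inside the open negative orthant to its old starting point. Put
$\gamma=\delta E_k$, which ends at $\theta$. For $t<0$, the vector $\gamma(t)$ is close
to $pE_k=p$ and has $k$th coordinate $t$, so it is negative. At $t=0$ we have
$\gamma(0)=p$ and $\dot\gamma_k(0)=1$. By (W3) this crossing satisfies Definition
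\ref{def: path}, with Schurian module $S_k$. For $t>0$, Lemma \ref{lem: half} shows that
$\gamma$ is a green arc with wall crossing sequence $\Phi_kY_2,\dots,\Phi_kY_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a positive irrational $\theta$. The open positive and negative orthants are convex
and meet no wall. So a green arc to $\theta$ can be prolonged inside them to a generic
green path. Conversely, we can cut off the two ends of a generic green path and prolong
it inside the positive orthant to end at $\theta$. Neither operation changes the
crossings. By Theorems \ref{thm: paths} and \ref{thm: FHO}, the sequences of modules in
(3) and those in (2) are therefore both exactly the $\theta$-sequences. Corollary
\ref{cor: 12} gives the remaining assertions.
\end{proof}

\end{document}
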